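\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cX}{\mathcal{X}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\An}{\mathrm{An}}\newcommand{\E}{\mathbb{E}}\newcommand{\ind}{\mathbb{I}}
\newcommand{\RNS}{\mathcal{R}^{\mathrm{NS}}}
\allowdisplaybreaks

\title{The Rate-Distortion Region of Multiterminal Source Coding\\ with Non-Signaling Assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

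\begin{document}
\maketitle

\begin{abstract}
We determine the rate-distortion region with non-signaling (NS) assistance for every acyclic network of noiseless links in which each source reaches each decoder. There is one constraint for each ordering of the nodes: the total rate of the links that point backward must be at least a single-letter directed information. This solves the NS-assisted Berger--Tung, CEO, multiple description and interactive source coding problems, for arbitrary finite sources and any number of terminals. Without the reachability assumption, we solve the lossy problem for two decoders, including the Heegard--Berger problem, and lossless function computation for any number of decoders.
\end{abstract}

\section{Introduction}

Multiterminal source coding asks how many bits separated terminals must send in order to reproduce correlated data to a given fidelity. The Slepian--Wolf and Wyner--Ziv theorems \cite{SW,WZ} give the answer in two basic cases. No general single-letter answer is known for most of their immediate extensions. These include lossy coding with two encoders (the Berger--Tung problem) \cite{Berger,Tung}, the CEO problem \cite{CEO}, multiple descriptions \cite{EGC}, side information at two decoders (the Heegard--Berger problem) \cite{HB}, and distributed computation of a function \cite{KM,HanK}.

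Each problem can also be posed for terminals that share correlations in advance. Shared randomness and quantum entanglement both belong to the class of \emph{non-signaling} (NS) correlations \cite{PR}, whose only defining property is that they convey no information on their own. The NS-assisted region therefore identifies the communication that no such shared resource can replace.

For channel coding, this question has recently seen substantial progress. NS assistance leaves point-to-point capacity unchanged \cite{Matthews}. Fawzi and Ferm\'e studied it for multiple access and broadcast channels \cite{FFmac,FFbc}, and Yao and Jafar have since found both capacity regions \cite{YJbc,YJmac}. These results concern independent messages that must be decoded exactly.

Less is known for source coding. The NS-assisted cost of simulating a point-to-point channel is determined in \cite{CLMW,CRBT}. Van Dam \cite{vanDam} showed that Popescu--Rohrlich boxes let two parties compute any Boolean function with one bit of communication. Barrett and Pironio \cite{BP} extended this to several parties, with one bit from each sender. Such protocols suffice for one encoder and one decoder, and we do not claim that case as new. With several encoders, however, they make each encoder pay for the entire description, and they do not account for the interplay between decoders. To our knowledge, the NS-assisted region has been open for all five problems listed above.

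We solve all five. The main result, Theorem \ref{thm:main}, covers every acyclic network in which each source reaches each decoder. Its region has no auxiliary random variables and no Markov conditions. It extends to interactive communication over any strongly connected graph (Corollary \ref{cor:interactive}). When decoders are reached by different sets of sources, a worst-case source distribution enters the answer. We determine the region in this situation for two decoders with arbitrary distortion measures (Theorem \ref{thm:two}), and for any number of decoders that compute functions losslessly (Theorem \ref{thm:lossless}).

All three theorems rest on a one-shot completion lemma (Lemma \ref{lem:key}). The links carry random keys, and the NS box releases the desired reconstructions to nodes that enter the right keys. The difficulty is to define the box on all other inputs so that it is exactly non-signaling. Two devices that we use are due to Yao and Jafar: the authentication of keys \cite{YJcsit,YJbc}, and the parametrization of a box by inclusion--exclusion over subsets of parties \cite{YJbc}. In their setting a failed authentication can be answered with a uniformly random wrong message. Reconstructions have no such symmetry, so we let nodes abort and define the parameters by a recursion of maxima and sums. This is related to the completion of sub-non-signaling strategies \cite{LW,HoldenK}. The general completion in \cite{HoldenK} loses a factor that depends on the number of parties, whereas Lemma \ref{lem:key} uses the links to make the loss arbitrarily small.

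The form of the converse also has classical precedents. Bounds indexed by orderings appear in the edge-cut bound of Kramer and Savari \cite{KS} and the directed cut-set bound of Kamath and Kim \cite{KK}. Worst-case distributions with given marginals appear in the bounds of Sato \cite{Sato} and of Unal and Wagner \cite{UW}.

\section{Preliminaries}

\subsection{Sets and orderings}
All alphabets are finite and logarithms are to base $2$. We write $[N]=\{1,\dots,N\}$, $x_{\cA}=(x_j)_{j\in\cA}$ and $\cA+j=\cA\cup\{j\}$. The indicator function is $\ind(\cdot)$. An \emph{ordering} $\pi$ is a linear order $\prec$ on $[N]$. When $\pi$ is understood, $x_{\prec j}=(x_i)_{i\prec j}$ and $x_{\preceq j}=(x_i)_{i\preceq j}$.

\subsection{Probability}
The sets of pmfs on $\cX$ and of conditional pmfs from $\cX$ to $\cZ$ are $\cP(\cX)$ and $\cP(\cZ\mid\cX)$. For $Q\in\cP(\cX)$ and $W\in\cP(\cZ\mid\cX)$, the joint pmf is $QW$, and $Q^{\otimes n},W^{\otimes n}$ are the memoryless extensions. Conditional pmfs given null events are chosen arbitrarily. The \emph{type} of $x^n$ is its empirical pmf. There are at most $\tau_n\triangleq(n+1)^{|\cX|}$ types.

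Let $\cX=\prod_{j\in[N]}\cX_j$ and $\cZ=\prod_{j\in[N]}\cZ_j$. We call $V\in\cP(\cZ\mid\cX)$ \emph{$\pi$-causal} if, for every $j$, its marginal on $z_{\preceq j}$ depends only on $x_{\preceq j}$. Equivalently, $V(z\mid x)=\prod_jV_j(z_j\mid x_{\preceq j},z_{\prec j})$ for some conditional pmfs $V_j$.

\subsection{Information measures}
For $(X,Z)\sim S\in\cP(\cX\times\cZ)$, define the directed information \cite{Massey}
\begin{align}
F_\pi(S)&\triangleq\sum_{j}I(X_j;Z_{\prec j}\mid X_{\prec j})\label{eq:F1}\\
&=H(X)-\sum_jH(X_j\mid X_{\prec j},Z_{\prec j})\label{eq:F2}\\
&=\sum_jH(Z_j\mid X_{\preceq j},Z_{\prec j})-H(Z\mid X).\label{eq:F3}
\end{align}
The equalities are the chain rules for $H(X)$ and $H(X,Z)$. By \eqref{eq:F3} and the non-negativity of relative entropy,
\begin{align}\label{eq:Fvar}
F_\pi(S)=\min_{V\ \pi\text{-causal}}\E_S\log\frac{S(Z\mid X)}{V(Z\mid X)},
\end{align}
and the minimum is attained by $V_{S,\pi}(z\mid x)\triangleq\prod_jS(z_j\mid x_{\preceq j},z_{\prec j})$.

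\section{Problem formulation}

\subsection{Non-signaling assisted source networks}
A \emph{source network} has node set $[N]$ and a finite set $\cE$ of links. Link $e$ has a tail $t(e)$ and a non-empty set of heads $\cH(e)\subseteq\{t(e)+1,\dots,N\}$. It delivers a symbol of $[M_e]$ without noise from its tail to all of its heads.

The sources $X^n=(X_1^n,\dots,X_N^n)$ have distribution $P^{\otimes n}$, where $P\in\cP(\cX)$. Node $j$ observes $X_j^n$ and produces $Z_j^n\in\cZ_j^n$. It is a \emph{source node} if $|\cX_j|>1$ and a \emph{decoder} if $|\cZ_j|>1$. A decoder with side information is both. The set of decoders is $\cD$.

An NS-assisted coding scheme is a conditional pmf $\mathsf B(o_1,\dots,o_N\mid i_1,\dots,i_N)$, called a box. The input and output of node $j$ are
\begin{align}
i_j=\big(x_j^n,(r_{e,j})_{e:\,j\in\cH(e)}\big),\qquad o_j=\big(z_j^n,(s_e)_{e:\,t(e)=j}\big),
\end{align}
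where $r_{e,j},s_e\in[M_e]$ are the received and sent symbols. The box must satisfy the NS conditions:
\begin{align}\label{eq:NS}
\text{for every }j\in[N],\quad\sum_{o_j}\mathsf B(o\mid i)\ \text{ does not depend on }i_j.
\end{align}
Thus the marginal of $\mathsf B$ on any set of nodes depends only on the inputs of those nodes. Codes with shared randomness or shared entanglement are special cases. Connecting the box to the links gives
\begin{align}\label{eq:mu}
\mu(z^n\mid x^n)=\sum_{s}\mathsf B(z^n,s\mid x^n,r)\Big|_{r_{e,j}=s_e\ \forall e,\ j\in\cH(e)}.
\end{align}

A set of nodes is \emph{ancestral} if it contains the tail of every link that has a head in it. Let $\An(j)$ be the smallest ancestral set containing $j$. Node $i$ \emph{reaches} node $j$ if $i\in\An(j)$.

\subsection{Achievable tuples and rate-distortion region}
Decoder $j$ has a distortion measure $d_j(x,z_j)$ with values in $[0,\infty)$. It may have several, in which case $d_j$ and $D_j$ below are vectors. The tuple $(R,D)=((R_e)_{e\in\cE},(D_j)_{j\in\cD})$ is achievable if some sequence of schemes satisfies
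\begin{align}
\limsup_{n\to\infty}\frac{\log M_e}{n}\le R_e\quad\forall e\in\cE,\qquad
\limsup_{n\to\infty}\E\, d_j\big(X^{(J)},Z_j^{(J)}\big)\le D_j\quad\forall j\in\cD.
\end{align}
Here the superscript $(J)$ selects the letter at an independent uniform position $J\in[n]$. The region $\RNS$ is the closure of the set of achievable tuples. All rates are understood to be non-negative.

\begin{remark}[Dependence on marginals]\label{rem:marg}
Let $\cA$ be ancestral. In \eqref{eq:mu}, sum out the nodes outside $\cA$ in decreasing order. The outputs of each such node are not inputs to any remaining node, so \eqref{eq:NS} applies at every step. Hence $\mu(z_\cA^n\mid x^n)$ depends only on $x_\cA^n$. Taking $\cA=\emptyset$ shows that $\mu$ is a conditional pmf.
\end{remark}

Accordingly, for $\cT\subseteq\cD$, let
\begin{align}
\Gamma_\cT\triangleq\big\{Q\in\cP(\cX):\ Q_{X_{\An(j)}}=P_{X_{\An(j)}}\ \ \forall j\in\cT\big\}.
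\end{align}
No single decoder in $\cT$ can tell these distributions from $P$.

\section{Results}

\subsection{NS-assisted rate-distortion region}
Link $e$ is \emph{backward} for $\pi$ if $j\prec t(e)$ for some $j\in\cH(e)$. Let $\cE_\pi$ be the set of backward links, and put
\begin{align}
R(\pi)\triangleq\sum_{e\in\cE_\pi}R_e,\qquad M(\pi)\triangleq\prod_{e\in\cE_\pi}M_e.
\end{align}

\begin{theorem}[Rate-distortion region]\label{thm:main}
If every source node reaches every decoder, then
\begin{align}\label{eq:main}
\RNS=\bigcup_{W\in\cP(\cZ\mid\cX)}\left\{(R,D):\
\begin{array}{ll}
R(\pi)\ge F_\pi(PW)&\text{for all orderings }\pi\\
D_j\ge\E_{PW}\,d_j(X,Z_j)&\text{for all }j\in\cD
\end{array}\right\}.
\end{align}
\end{theorem}

Achievability is proved in Section \ref{sec:ach}, and the converse in Appendix \ref{app:converse}. For the converse, the nodes use the box in the order $\pi$ and guess the symbols on the backward links. This produces a $\pi$-causal distribution, and all guesses are right with probability $1/M(\pi)$.

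The hypothesis of Theorem \ref{thm:main} fails when, for instance, two decoders have private side information. The next two theorems do without it. Their achievability is proved in Appendix \ref{app:ach}, and their converses in Appendix \ref{app:converse}.

\begin{theorem}[Two decoders]\label{thm:two}
Suppose that $\cD=\{a,b\}$, that neither decoder is the tail of a link, and that every node reaches at least one decoder. Then $(R,D)\in\RNS$ if and only if there are $W_j\in\cP(\cZ_j\mid\cX_{\An(j)})$, $j\in\{a,b\}$, such that:
\begin{enumerate}[label=(\roman*)]
\item $D_j\ge\E_{PW_j}\,d_j(X,Z_j)$ for $j\in\{a,b\}$;
\item for every $Q\in\Gamma_{\cD}$ there is $W^Q\in\cP(\cZ\mid\cX)$, with marginals $W_a$ and $W_b$ for every $x$, such that $R(\pi)\ge F_\pi(QW^Q)$ for all $\pi$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Function computation in any network]\label{thm:lossless}
In an arbitrary source network, let $d_j(x,z_j)=\ind(z_j\ne f_j(x_{\An(j)}))$ for given functions $f_j$, $j\in\cD$. Then $(R,0)\in\RNS$ if and only if, for all $\pi$,
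\begin{align}\label{eq:lossless}
R(\pi)\ge\max_{\cT\subseteq\cD}\ \max_{Q\in\Gamma_\cT}\ \sum_{j\in\cT}H_Q\big(Z_j\mid X_{\preceq j},(Z_i)_{i\in\cT,\,i\prec j}\big),
\end{align}
where $Z_j=f_j(X_{\An(j)})$. These rates are achievable with vanishing block error probability.
\end{theorem}

\subsection{The standard problems}

\paragraph{Berger--Tung and CEO.} Encoder $k\in[K]$ observes $X_k$ and has a link of rate $R_k$ to one decoder with side information $Y$. If $\cS$ is the set of encoders that follow the decoder in $\pi$, then \eqref{eq:F1} is a single conditional mutual information. The rate constraints become
\begin{align}\label{eq:BT}
\sum_{k\in\cS}R_k\ge I(X_\cS;Z\mid X_{[K]\setminus\cS},Y)\qquad\forall\cS\subseteq[K],
\end{align}
where $W_{Z\mid X_1\cdots X_KY}$ is any conditional pmf meeting the distortion constraints. The hidden source of the CEO problem is covered by replacing the distortion with its conditional expectation given the observations.

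\paragraph{Multiple descriptions.} One encoder sends $L$ descriptions of $X$. For each non-empty $\cS\subseteq[L]$, a decoder receives the descriptions in $\cS$ and produces $Z_\cS$. If $\cT$ is the family of decoders preceding the encoder, then $F_\pi=I(X;(Z_\cS)_{\cS\in\cT})$, and the backward links are those in $\bigcup_{\cS\in\cT}\cS$. Keeping the largest family with each union gives
\begin{align}
\sum_{\ell\in\cS}R_\ell\ge I\big(X;(Z_{\cS'})_{\emptyset\ne\cS'\subseteq\cS}\big)\qquad\forall\,\emptyset\ne\cS\subseteq[L].
\end{align}

\paragraph{Heegard--Berger.} One description of $X$ goes to two decoders with side information $Y_1$ and $Y_2$. By Theorem \ref{thm:two}, the least rate is
\begin{align}
\min_{W_1,W_2}\ \sup_{Q}\ \min_{W}\ \max_{(i,j)\in\{(1,2),(2,1)\}}\Big[I(X;Z_i\mid Y_i)+I(X;Z_j\mid Y_1,Y_2,Z_i)\Big].
\end{align}
Here $W_j(z_j\mid x,y_j)$ meets distortion $D_j$, the pmf $Q_{XY_1Y_2}$ has marginals $P_{XY_1}$ and $P_{XY_2}$, and $W$ has marginals $W_1$ and $W_2$. The bracket, evaluated under $QW$, is $F_\pi$ for the ordering (decoder $i$, decoder $j$, encoder). The other orderings give $I(X;Z_i\mid Y_i)$ or $0$.

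\paragraph{Interactive coding.} Let $K$ terminals be joined by a strongly connected directed graph. Terminal $v$ observes $X_v$ and produces $Z_v$. An $L$-round protocol, $L\ge K$, is a scheme for the following unrolled network.

The nodes are $(v,\ell)$ for $0\le\ell\le L$. Node $(v,0)$ observes $X_v^n$, and node $(v,L)$ produces $Z_v^n$. Memory links $(v,\ell)\to(v,\ell+1)$ are free of charge. An edge $e=(u,v)$ has copies $(u,\ell)\to(v,\ell+1)$, $0\le\ell<L$, whose rates sum to $R_e$. The interactive region is the closure of the union of the resulting regions over $L$.

\begin{corollary}\label{cor:interactive}
A tuple $(R,D)$ lies in the NS-assisted interactive region if and only if some $W$ meeting the distortion constraints has the following property. For every ordered partition $\sigma=(\cS_1,\dots,\cS_m)$ of $[K]$, the total rate $R(\sigma)$ of the edges from later blocks to earlier blocks satisfies
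\begin{align}
R(\sigma)\ge F_\sigma\triangleq\sum_{g=1}^mI(X_{\cS_g};Z_{\cS_{<g}}\mid X_{\cS_{<g}}),\qquad \cS_{<g}\triangleq\cS_1\cup\dots\cup\cS_{g-1}.
\end{align}
\end{corollary}
\noindent The proof is in Appendix \ref{app:interactive}.

\subsection{A key lemma}
The lemma is a one-shot statement. We allow arbitrary finite sets $\mathcal U_j$ and $\mathcal V_j$ in place of $\cX_j^n$ and $\cZ_j^n$, with elements $u_j$ and $v_j$. For a non-negative function $h$, put $\partial_jh\triangleq\max_{u_j}\sum_{v_j}h$. This operator is monotone, subadditive and positively homogeneous.

A \emph{cut} is a pair $(\cA,\pi)$ such that $\cA$ is ancestral, $\pi$ begins with the elements of $\cA$ in increasing order, and $\cE_\pi\neq\emptyset$. If $j_1\prec\dots\prec j_m$ are the nodes outside $\cA$, put $\partial_{\cA,\pi}\triangleq\partial_{j_1}\cdots\partial_{j_m}$, where $\partial_{j_m}$ acts first.

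\begin{lemma}[NS completion]\label{lem:key}
For every $N$ and $\epsilon\in(0,1)$ there is $\eta=\eta(N,\epsilon)>0$ with the following property. Let $G(v\mid u)$ be a conditional pmf such that
\begin{enumerate}[label=G\arabic*:]
\item for every ancestral $\cA$, the marginal $G_\cA$ of $G$ on $v_\cA$ depends on $u$ only through $u_\cA$;
\item for every cut $(\cA,\pi)$, we have $\partial_{\cA,\pi}G\le\eta M(\pi)G_\cA$ at every $(u_\cA,v_\cA)$.
\end{enumerate}
Then some NS-assisted scheme with link alphabets $[M_e]$ satisfies $\mu(v\mid u)\ge(1-\epsilon)G(v\mid u)$ for all $u,v$.
\end{lemma}
\begin{proof}
The proof is given in Appendix \ref{app:key}.
\end{proof}

For a single link, G2 reads $\sum_v\max_uG(v\mid u)\le\eta M$. Up to the factor $\eta$, this is the condition for exact NS-assisted simulation in \cite{CLMW}. It is essential that $\eta$ does not depend on the alphabets.

To check G2 we will use the identity
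\begin{align}\label{eq:test}
\partial_{\cA,\pi}\prod_{j\notin\cA}V_j(v_j\mid u_{\preceq j},v_{\prec j})=1
\end{align}
for conditional pmfs $V_j$. It holds because the variables of the last node occur only in its own factor, which sums to one.

\subsection{Comparison with classical and quantum assistance}
The first example below shows that the gain over entanglement can be exponential in the number of encoders. The second shows that the worst-case distribution in Theorem \ref{thm:lossless} is needed.

\begin{corollary}\label{cor:examples}
\begin{enumerate}[label=(\alph*)]
\item Let $K$ encoders observe independent uniform bits, and let one decoder compute their product with vanishing Hamming distortion. The NS-assisted region is $\{R:R_k\ge2^{1-K}\ \forall k\}$. With shared randomness or entanglement, the region is $\{R:R_k\ge1\ \forall k\}$.
\item Let one encoder observe $m$ independent uniform bits per letter and send one description to $L$ decoders. All decoders observe the same independent uniform index in $[m]$ and want the indexed bit. The least NS-assisted rate is $\min\{L,m\}$.
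\end{enumerate}
\end{corollary}
\noindent The proof is in Appendix \ref{app:examples}.

\section{Achievability of Theorem \ref{thm:main}}\label{sec:ach}
Fix $W$ and $(R,D)$ satisfying the inequalities in \eqref{eq:main}. Let $S=PW$, $\gamma>0$, $\epsilon\in(0,1)$ and $M_e=\lceil2^{n(R_e+2\gamma)}\rceil$. Every cut has a backward link, so
\begin{align}\label{eq:slack}
M(\pi)\ge2^{n(F_\pi(S)+2\gamma)}\qquad\text{for every cut }(\cA,\pi).
\end{align}

\subsection{The target distribution}
Call $(x^n,z^n)$ \emph{good} if
\begin{align}\label{eq:good}
W^{\otimes n}(z^n\mid x^n)\le2^{n(F_\pi(S)+\gamma)}\,V_{S,\pi}^{\otimes n}(z^n\mid x^n)\qquad\forall\pi.
\end{align}
Fix any $z_0^n\in\cZ^n$ and define
\begin{align}
G(z^n\mid x^n)\triangleq W^{\otimes n}(z^n\mid x^n)\,\ind\big((x^n,z^n)\text{ is good}\big)+\rho(x^n)\,\ind(z^n=z_0^n),
\end{align}
where $\rho(x^n)\in[0,1]$ makes the total mass one.

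\subsection{Validity analysis}
By hypothesis, an ancestral set either contains every source node or contains no decoder. Condition G1 holds in both cases.

For G2, let $(\cA,\pi)$ be a cut. If $\cA$ contains every source node, then all the maxima in $\partial_{\cA,\pi}$ are trivial, and $\partial_{\cA,\pi}G=G_\cA$.

If $\cA$ contains no decoder, then $G_\cA=1$, and the factors of $V_{S,\pi}$ indexed by $\cA$ equal one. By \eqref{eq:good},
\begin{align}
G(z^n\mid x^n)\le2^{n(F_\pi(S)+\gamma)}V_{S,\pi}^{\otimes n}(z^n\mid x^n)+\ind(z^n=z_0^n).
\end{align}
Applying \eqref{eq:test} to both terms gives $\partial_{\cA,\pi}G\le2^{n(F_\pi(S)+\gamma)}+1$.

In either case \eqref{eq:slack} yields $\partial_{\cA,\pi}G\le2^{1-n\gamma}M(\pi)G_\cA$. So G2 holds for large $n$, and Lemma \ref{lem:key} provides a scheme with $\mu\ge(1-\epsilon)G$.

\subsection{Distortion analysis}
By \eqref{eq:Fvar} and the law of large numbers, the good pairs have probability tending to one under $S^{\otimes n}$. On good pairs, $P^{\otimes n}\mu\ge(1-\epsilon)S^{\otimes n}$. The total variation distance between $P^{\otimes n}\mu$ and $S^{\otimes n}$ is therefore at most $\epsilon+o(1)$. The distortion at decoder $j$ is then at most $D_j+(\epsilon+o(1))\max d_j$. Letting $\epsilon,\gamma\to0$ shows that $(R,D)\in\RNS$. \qed

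\begin{remark}[Coordination]
Fix $W$. This proof and Lemma \ref{lem:converse} below show that the inequalities $R(\pi)\ge F_\pi(PW)$ describe exactly the rates needed to approximate $(PW)^{\otimes n}$ in total variation. They thus give the NS-assisted strong coordination region, in the sense of \cite{CPC}, of every network covered by Theorem \ref{thm:main}.
\end{remark}

\section{Conclusion}
With NS assistance, the standard problems of multiterminal source coding have single-letter solutions, and all of them follow from one completion lemma. The constraints that remain come from using the box out of order, possibly on sources that no single decoder can distinguish from the true ones. Our results do not cover every lossy network. In particular, the lossy problem with three or more decoders that have private side information remains open.

\appendix
\section{Proof of Lemma \ref{lem:key}}\label{app:key}
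Put
\begin{align}
\theta=1-\frac\epsilon N,\qquad\lambda=2^N,\qquad\beta=\Big(\frac{1-\theta}2\Big)^N,\qquad\eta=\frac{\beta\,\theta^N}{N!\,\lambda^N}.
\end{align}
Node $j$ has input $i_j=(u_j,(r_{e,j})_e)$ and output $o_j=(v_j,(s_e)_e)$. Write $\bar\partial_jh=\max_{i_j}\sum_{o_j}h$, and define $\bar\partial_{\cA,\pi}$ accordingly.

\subsection{Weights on ancestral sets}
For ancestral $\cA$, define the following functions of $(o_\cA,i_\cA)$:
\begin{align}
\kappa_\cA\triangleq\prod_{e:\,t(e)\in\cA}\Big(\frac1{M_e}\prod_{j\in\cH(e)\cap\cA}\ind(r_{e,j}=s_e)\Big),\qquad p_\cA\triangleq\kappa_\cA G_\cA.
\end{align}
Here $p_\cA$ is well defined by G1, and $p_\emptyset=1$. If $j\notin\cA$ and both $\cA$ and $\cA+j$ are ancestral, then no link with tail $j$ has a head in $\cA+j$. Hence
\begin{align}\label{eq:step}
\sum_{o_j}p_{\cA+j}=\chi_j\,p_\cA,\qquad\text{where }\chi_j\triangleq\prod_{e:\,j\in\cH(e)}\ind(r_{e,j}=s_e).
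\end{align}
In particular, $\bar\partial_jp_{\cA+j}=p_\cA$.

We claim that, for every cut $(\cA,\pi)$,
\begin{align}\label{eq:cut}
\bar\partial_{\cA,\pi}\,p_{[N]}=\frac{\kappa_\cA}{M(\pi)}\,\partial_{\cA,\pi}G\le\eta\,p_\cA.
\end{align}
The function $p_{[N]}$ is the product of $G$ and one factor per link. These factors are non-negative and involve disjoint variables, so the nested maxima and sums can be evaluated on each factor separately. There are three cases for a link $e$.
\begin{itemize}
\item Suppose $t(e)\in\cA$. Then $e$ is not backward. Maximizing over $r_{e,j}$ for the heads outside $\cA$ removes their indicators and leaves the factor of $e$ in $\kappa_\cA$.
\item Suppose $t(e)\notin\cA$ and $e$ is not backward. All its indicators are removed before the sum over $s_e$, which then gives $1$.
\item Suppose $t(e)\notin\cA$ and $e$ is backward. The sum over $s_e$ gives $1/M_e$ times the indicator that all heads preceding $t(e)$ enter the same symbol. These heads lie outside $\cA$, so the remaining maxima give $1/M_e$.
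\end{itemize}
This proves the equality in \eqref{eq:cut}. The inequality is G2.

\subsection{Weights on all sets}
Define $q_\cB(o_\cB\mid i_\cB)\ge0$ for every $\cB\subseteq[N]$ by downward recursion:
\begin{align}\label{eq:q}
q_\cB\triangleq\begin{cases}
\theta^{|\cB|}p_\cB,&\text{if $\cB$ is ancestral},\\[2pt]
\lambda\sum_{j\notin\cB}\bar\partial_jq_{\cB+j},&\text{otherwise}.
\end{cases}
\end{align}
The recursion is well founded because $[N]$ is ancestral. We claim that, for $j\notin\cB$,
\begin{align}\label{eq:three}
\bar\partial_jq_{\cB+j}\le\begin{cases}
q_\cB/\lambda,&\text{if $\cB$ is not ancestral},\\
\theta\,q_\cB,&\text{if $\cB$ and $\cB+j$ are ancestral},\\
\beta\,q_\cB,&\text{if $\cB$ is ancestral and $\cB+j$ is not}.
\end{cases}
\end{align}
The first case follows from \eqref{eq:q}, and the second from \eqref{eq:step}.

For the third, put $j_1=j$ and expand \eqref{eq:q} until an ancestral set is reached. Subadditivity gives
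\begin{align}\label{eq:unfold}
\bar\partial_jq_{\cB+j}\le\lambda^N\sum_{(j_2,\dots,j_m)}\bar\partial_{j_1}\cdots\bar\partial_{j_m}\,p_{\cB\cup\{j_1,\dots,j_m\}}.
\end{align}
The sum is over the sequences of new nodes whose addition to $\cB+j$ first produces an ancestral set at $j_m$. None of these sequences is a prefix of another, so there are at most $N!$ of them.

Given such a sequence, let $\pi$ list $\cB$ in increasing order, then $j_1,\dots,j_m$, then the other nodes in increasing order. Adding the nodes of this last group one at a time keeps the set ancestral. By \eqref{eq:step}, the summand in \eqref{eq:unfold} therefore equals $\bar\partial_{\cB,\pi}p_{[N]}$.

Since $\cB+j$ is not ancestral, some link has $j$ as a head and has its tail outside $\cB+j$. This link is backward, so $(\cB,\pi)$ is a cut. By \eqref{eq:cut}, the right side of \eqref{eq:unfold} is at most $N!\lambda^N\eta\,p_\cB=\beta\theta^Np_\cB\le\beta q_\cB$. This proves \eqref{eq:three}.

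In all three cases, $\sum_{o_j}q_{\cB+j}\le q_\cB$. Summing out nodes one at a time, we obtain, for all inputs,
\begin{align}\label{eq:chain}
\sum_{o_{\cC\setminus\cB}}q_\cC\le\bar\partial_jq_{\cB+j}\qquad\text{whenever }\cB\subseteq\cC,\ j\in\cC\setminus\cB.
\end{align}

\subsection{The box}
Give each node an extra output $\bot$, which stands for aborting. Define
\begin{align}\label{eq:phi}
\varphi_\cB(o_\cB\mid i)\triangleq\sum_{\cC\supseteq\cB}(-1)^{|\cC\setminus\cB|}\sum_{o_{\cC\setminus\cB}}q_\cC(o_\cC\mid i_\cC),
\end{align}
where the outputs in the sums exclude $\bot$. We take $\varphi_\cB(o_\cB\mid i)$ as the probability that the nodes in $\cB$ output $o_\cB$ and all other nodes abort.

\emph{Normalization.} Summing \eqref{eq:phi} over $\cB$ and $o_\cB$ gives $\sum_\cC\big(\sum_{o_\cC}q_\cC\big)\sum_{\cB\subseteq\cC}(-1)^{|\cC\setminus\cB|}=q_\emptyset=1$.

\emph{Non-signaling.} For $j\notin\cB$, summing over all outputs of node $j$, including $\bot$, gives
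\begin{align}
\varphi_\cB+\sum_{o_j}\varphi_{\cB+j}=\sum_{\cC\supseteq\cB,\ j\notin\cC}(-1)^{|\cC\setminus\cB|}\sum_{o_{\cC\setminus\cB}}q_\cC.
\end{align}
The right side does not depend on $i_j$.

\emph{Non-negativity.} Suppose first that $\cB$ is not ancestral. By \eqref{eq:chain} and \eqref{eq:three}, each term of \eqref{eq:phi} with $\cC\ne\cB$ has absolute value at most $q_\cB/\lambda$. There are fewer than $\lambda$ such terms, so $\varphi_\cB\ge0$.

Now let $\cB$ be ancestral, and let $\cF=\{j\notin\cB:\cB+j\text{ is ancestral}\}$. If $\cC\setminus\cB$ contains a node outside $\cF$, the term for $\cC$ has absolute value at most $\beta q_\cB$, again by \eqref{eq:chain} and \eqref{eq:three}. If $\cC\setminus\cB\subseteq\cF$, then $\cC$ is ancestral, and every link into $\cC\setminus\cB$ has its tail in $\cB$. Repeated use of \eqref{eq:step} then gives $\sum_{o_{\cC\setminus\cB}}q_\cC=q_\cB\prod_{j\in\cC\setminus\cB}(\theta\chi_j)$. Therefore
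\begin{align}
\varphi_\cB\ge q_\cB\Big[\prod_{j\in\cF}(1-\theta\chi_j)-2^N\beta\Big]\ge q_\cB\big[(1-\theta)^N-2^N\beta\big]=0.
\end{align}

Finally, let each node replace $\bot$ by a fixed ordinary output. This preserves \eqref{eq:NS}, and the resulting box satisfies $\mathsf B\ge\varphi_{[N]}=\theta^Np_{[N]}$. Substituting in \eqref{eq:mu} gives $\mu\ge\theta^NG\ge(1-\epsilon)G$. \qed

\section{Proof of Theorems \ref{thm:two} and \ref{thm:lossless}: Achievability}\label{app:ach}
In both proofs, fix $\gamma>0$ and $\epsilon\in(0,1)$, and put
\begin{align}
M_e=\lceil2^{n(R_e+3\gamma)}\rceil,\qquad\Omega_\pi=2^{n(R(\pi)+2\gamma)}.
\end{align}
Then $M(\pi)\ge2^{n\gamma}\Omega_\pi$ for every cut. So G2 holds for large $n$ once we show that
\begin{align}\label{eq:goal}
\partial_{\cA,\pi}G\le c_n\Omega_\pi G_\cA
\end{align}
with $c_n$ polynomial in $n$.

We apply Lemma \ref{lem:key} with $\mathcal V_j=\cZ_j^n\cup\{\star\}$ for each decoder. Afterwards, each decoder replaces $\star$ by a fixed sequence.

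For $\delta>0$, call a pmf $\hat Q\in\cP(\cX)$ \emph{typical for $j$} if its marginal on $\cX_{\An(j)}$ is within $\ell_1$ distance $\delta$ of that of $P$. Call $x^n$ typical for $j$ if its type is. This depends only on $x^n_{\An(j)}$. We will use the following fact.
\begin{quote}
$(*)$ As $\delta\to0$, the largest distance to $\Gamma_\cT$ from a pmf that is typical for every $j\in\cT$ tends to zero.
\end{quote}
Otherwise, compactness would give a limit point that lies in $\Gamma_\cT$ and also at positive distance from it.

\subsection{Two decoders}
Fix $W_a$, $W_b$ and the family $(W^Q)$ as in Theorem \ref{thm:two}.

\paragraph{Individual truncation.} For $j\in\{a,b\}$ and an ordering $\pi$, let $\cS_{j,\pi}=\{i\in\An(j):i\preceq j\}$. Let $\pi'$ list $\An(j)$ in the order $\pi$, followed by the other nodes in increasing order. Then $\cE_{\pi'}\subseteq\cE_\pi$. Using (ii) with $Q=P$ and keeping only the terms of \eqref{eq:F1} indexed by $\An(j)\setminus\cS_{j,\pi}$, we get
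\begin{align}\label{eq:single}
R(\pi)\ge R(\pi')\ge F_{\pi'}(PW^P)\ge I_{PW_j}(X_{\An(j)};Z_j\mid X_{\cS_{j,\pi}}).
\end{align}
Let $U_{j,\pi}$ be the conditional pmf of $Z_j$ given $X_{\cS_{j,\pi}}$ under $PW_j$. Let $E_j$ be the event that $x^n$ is typical for $j$ and that $W_j^{\otimes n}\le\Omega_\pi U_{j,\pi}^{\otimes n}$ at $(x^n,z_j^n)$ for all $\pi$. Put
\begin{align}
g_j(z_j^n\mid x_{\An(j)}^n)\triangleq W_j^{\otimes n}(z_j^n\mid x_{\An(j)}^n)\,\ind(E_j).
\end{align}
By \eqref{eq:single} and the law of large numbers, $E_j$ has probability tending to one under $(PW_j)^{\otimes n}$.

\paragraph{Joint truncation.} For each type $\hat Q$ that is typical for both decoders, choose a nearest $Q\in\Gamma_\cD$. Put $\hat W=W^Q$ and $\hat S=\hat Q\hat W$. By $(*)$ and the uniform continuity of $F_\pi$, we can fix $\delta$, independently of $n$, so that $F_\pi(\hat S)\le R(\pi)+\gamma$ for all such $\hat Q$ and all $\pi$.

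For $x^n$ of type $\hat Q$, let $E$ be the event that $\hat W^{\otimes n}\le\Omega_\pi V_{\hat S,\pi}^{\otimes n}$ at $(x^n,z^n)$ for all $\pi$. Put
\begin{align}
g_{ab}(z_a^n,z_b^n\mid x^n)\triangleq\hat W^{\otimes n}(z_a^n,z_b^n\mid x^n)\,\ind(E_a\cap E_b\cap E).
\end{align}
Put $g_{ab}=0$ if $x^n$ is not typical for both decoders.

Under $\hat W^{\otimes n}(\cdot\mid x^n)$, the variable $\log(\hat W^{\otimes n}/V_{\hat S,\pi}^{\otimes n})$ is a sum of $n$ independent terms. Its mean is $nF_\pi(\hat S)$, and its variance is at most $n\,\E_{\hat S}\log^2(\hat W/V_{\hat S,\pi})$. The last logarithm is a signed sum of three logarithms of conditional probabilities under $\hat S$. Each has second moment at most $|\cZ|\max_{0<t\le1}t\log^2t$. Chebyshev's inequality now gives $\hat W^{\otimes n}(E^c\mid x^n)\le\zeta_n$, where $\zeta_n\to0$ does not depend on $x^n$.

Write $|g|$ for the total mass of $g$ at a given $x^n$. Since $\hat W$ has marginals $W_a$ and $W_b$,
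\begin{align}\label{eq:mass}
|g_a|+|g_b|-|g_{ab}|\le\hat W^{\otimes n}(E_a\cup E_b\mid x^n)+\hat W^{\otimes n}(E^c\mid x^n)\le1+\zeta_n.
\end{align}
The bound $1+\zeta_n$ also holds if $x^n$ is not typical for both decoders, because then $g_a$ or $g_b$ vanishes.

\paragraph{The target distribution.} Let $\alpha=1-\epsilon$. Suppressing $x^n$, define
\begin{align}
G(z_a^n,z_b^n)&=\alpha\,g_{ab},&G(z_a^n,\star)&=\alpha\Big(g_a-\sum_{z_b^n}g_{ab}\Big),\\
G(\star,z_b^n)&=\alpha\Big(g_b-\sum_{z_a^n}g_{ab}\Big),&G(\star,\star)&=1-\alpha\big(|g_a|+|g_b|-|g_{ab}|\big).
\end{align}
The entries with one $\star$ are non-negative by the definitions of $g_a$, $g_b$ and $g_{ab}$. By \eqref{eq:mass}, $G$ is a conditional pmf for large $n$.

Its marginal at decoder $j$ equals $\alpha g_j$ on $\cZ_j^n$ and equals $1-\alpha|g_j|\ge\epsilon$ at $\star$. This depends only on $x^n_{\An(j)}$. The only ancestral set that contains both decoders is $[N]$, so G1 holds.

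\paragraph{Validity.} No cut has $\cA=[N]$. By symmetry, two cases remain for \eqref{eq:goal}.

Suppose $a,b\notin\cA$, so that $G_\cA=1$. The four parts of $G$ are at most
\[
\Omega_\pi\sum_{\hat Q}V_{\hat S,\pi}^{\otimes n},\qquad\Omega_\pi U_{a,\pi}^{\otimes n},\qquad\Omega_\pi U_{b,\pi}^{\otimes n},\qquad1,
\]
respectively. Apply \eqref{eq:test} to each term, using the point mass at $\star$ as the factor of a decoder that outputs $\star$. This gives $\partial_{\cA,\pi}G\le(\tau_n+3)\Omega_\pi$.

Suppose $a\in\cA$ and $b\notin\cA$. Then $a\prec b$, and $i\preceq a$ for every $i\in\An(a)$. The factor of $V_{\hat S,\pi}$ indexed by $a$ therefore equals $W_a$ on the support of $\hat Q$. It follows that
\begin{align}
g_{ab}\le g_a\,\Omega_\pi\sum_{\hat Q}\hat S^{\otimes n}(z_b^n\mid x^n_{\preceq b},z_a^n).
\end{align}
At $v_a\ne\star$, \eqref{eq:test} gives $\partial_{\cA,\pi}G\le\alpha g_a(\tau_n\Omega_\pi+1)\le(\tau_n+1)\Omega_\pi G_\cA$. At $v_a=\star$, it gives $\partial_{\cA,\pi}G\le\Omega_\pi+1\le(2/\epsilon)\Omega_\pi G_\cA$. This proves \eqref{eq:goal}.

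\paragraph{Distortion.} Lemma \ref{lem:key} gives a scheme whose marginal at decoder $j$ is at least $(1-\epsilon)^2g_j$. The law of $(X^n,Z_j^n)$ is then within $2\epsilon+o(1)$ of $(PW_j)^{\otimes n}$ in total variation. Letting $\epsilon,\gamma\to0$ and using (i) completes the proof. \qed

\subsection{Function computation}
Assume \eqref{eq:lossless}. Let $G$ be deterministic: decoder $j$ outputs the letterwise values of $f_j$ if $x^n$ is typical for $j$, and outputs $\star$ otherwise. Then G1 holds.

For a type $\hat Q$, let $\cT$ be the set of decoders for which it is typical. For $j\in\cT$, let $V_{\hat Q,j}$ be the memoryless extension of the conditional pmf of $Z_j$ given $(X_{\preceq j},(Z_i)_{i\in\cT,i\prec j})$ under $\hat Q$. For the other decoders, let $V_{\hat Q,j}$ be the point mass at $\star$. For the remaining nodes, put $V_{\hat Q,j}=1$.

If $x^n$ has type $\hat Q$ and $G(v\mid x^n)=1$, then at $(x^n,v)$,
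\begin{align}
\prod_{j\notin\cA}V_{\hat Q,j}\ \ge\ \prod_{j\in[N]}V_{\hat Q,j}=2^{-n\sum_{j\in\cT}H_{\hat Q}(Z_j\mid X_{\preceq j},(Z_i)_{i\in\cT,i\prec j})}\ \ge\ \Omega_\pi^{-1}.
\end{align}
The last step holds for a sufficiently small fixed $\delta$, by $(*)$, uniform continuity and \eqref{eq:lossless}. Since $G=1$ implies $G_\cA=1$, we have everywhere
\[
G\le G_\cA\,\Omega_\pi\sum_{\hat Q}\prod_{j\notin\cA}V_{\hat Q,j}.
\]
By \eqref{eq:test}, condition \eqref{eq:goal} holds with $c_n=\tau_n$.

With probability tending to one, $X^n$ is typical for every decoder. The scheme from Lemma \ref{lem:key} thus has block error probability at most $\epsilon+o(1)$. Letting $\epsilon$ and $\gamma$ tend to zero slowly with $n$ completes the proof. \qed

\section{Proof of Theorems \ref{thm:main}--\ref{thm:lossless}: Converse}\label{app:converse}
Fix a scheme with blocklength $n$. For any $Q\in\cP(\cX)$, let $S^Q$ be the law of $(X^{(J)},Z^{(J)})$ when $(X^n,Z^n)\sim Q^{\otimes n}\mu$.

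\begin{lemma}[Ordering bound]\label{lem:converse}
For every $Q$ and every ordering $\pi$, we have $\log M(\pi)\ge nF_\pi(S^Q)$.
\end{lemma}
\begin{proof}
For a vector of guesses $w\in\prod_{e\in\cE_\pi}[M_e]$, put $\nu_w(z^n,s\mid x^n)=\mathsf B(z^n,s\mid x^n,r)$, where $r_{e,j}=w_e$ for $e\in\cE_\pi$ and $r_{e,j}=s_e$ for $e\notin\cE_\pi$. The outputs of a node are now inputs only to nodes that follow it in $\pi$. We can therefore sum out the nodes from last to first, using \eqref{eq:NS} at each step. This shows that $\sum_s\nu_w$ is a $\pi$-causal conditional pmf. So is the average
\begin{align}
\nu(z^n\mid x^n)=\frac1{M(\pi)}\sum_{w}\sum_s\nu_w(z^n,s\mid x^n).
\end{align}
Keeping only the terms with $w_e=s_e$ for all $e\in\cE_\pi$ gives $\nu\ge\mu/M(\pi)$. Consequently,
\begin{align}
\log M(\pi)&\ge\E\log\frac{\mu(Z^n\mid X^n)}{\nu(Z^n\mid X^n)}\\
&\ge H(X^n)-\sum_jH(X_j^n\mid X^n_{\prec j},Z^n_{\prec j})\label{eq:c1}\\
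&\ge nH(X^{(J)})-n\sum_jH\big(X_j^{(J)}\mid X^{(J)}_{\prec j},Z^{(J)}_{\prec j}\big)=nF_\pi(S^Q).\label{eq:c2}
\end{align}
Step \eqref{eq:c1} applies \eqref{eq:Fvar} and \eqref{eq:F2} to the blocks. Step \eqref{eq:c2} uses that $X^n$ is memoryless, that entropy is subadditive, and that conditioning reduces entropy.
\end{proof}

\emph{Theorem \ref{thm:main}.} Write $S^P=PW$. By Lemma \ref{lem:converse}, the rates and distortions of the scheme lie in the right side of \eqref{eq:main}. That set is closed, because $\cP(\cZ\mid\cX)$ is compact and all the constraints are continuous.

\emph{Theorem \ref{thm:two}.} Let $W_j(z_j\mid x_{\An(j)})$ be the probability that $Z_j^{(J)}=z_j$ when the $J$th letter of $X^n_{\An(j)}$ is set to $x_{\An(j)}$ and the other letters are drawn independently from $P_{X_{\An(j)}}$. This is well defined by Remark \ref{rem:marg}.

For every $Q\in\Gamma_\cD$ and every $x$ with $Q(x)>0$, we then have $S^Q(z_j\mid x)=W_j(z_j\mid x_{\An(j)})$. Put $W^Q(\cdot\mid x)=S^Q(\cdot\mid x)$ for such $x$, and use the product of $W_a$ and $W_b$ elsewhere. The scheme's distortions satisfy (i), and its rates satisfy (ii) by Lemma \ref{lem:converse}.

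These conditions define a closed set. Given a convergent sequence of tuples, first pass to a subsequence along which $W_a$ and $W_b$ converge. Then, for each fixed $Q$, take a limit point of $W^Q$.

\emph{Theorem \ref{thm:lossless}.} Let $(R,0)\in\RNS$. Choose schemes whose rates are asymptotically at most $R$ and whose distortions tend to zero. Fix $\cT$ and $Q\in\Gamma_\cT$, and let $S$ be a limit point of the pmfs $S^Q$ of these schemes. Lemma \ref{lem:converse} gives $R(\pi)\ge F_\pi(S)$.

By Remark \ref{rem:marg}, each decoder in $\cT$ has the same distortion under $Q$ as under $P$. Hence $Z_j=f_j(X_{\An(j)})$ almost surely under $S$, for all $j\in\cT$. Deleting the variables $Z_j$ with $j\notin\cT$ cannot increase \eqref{eq:F1}. After the deletion, \eqref{eq:F3} is the sum in \eqref{eq:lossless}. \qed

\section{Proof of Corollary \ref{cor:interactive}}\label{app:interactive}
Since $L\ge K$ and the graph is strongly connected, Theorem \ref{thm:main} applies to the unrolled network.

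For the converse, fix $\sigma$. Order the nodes $(v,\ell)$ first by the block of $v$ and then by $\ell$. The backward links are exactly the copies of the edges counted in $R(\sigma)$, and $F_\pi(PW)=F_\sigma$. The resulting region does not depend on $L$ and is closed.

For achievability, let $L>K^2$. Give each copy of $e$ the rate $R_e/(L-K^2)$, and give each memory link the rate $\log|\cX|$. We show that $R(\pi)\ge F_\pi(PW)$ for every $\pi$. Since $F_\pi\le\log|\cX|$, we may assume that no memory link is backward.

For terminals $u,w$, let $p(u,w)$ be the largest $\ell$ with $(u,\ell)\preceq(w,L)$, or $-1$ if there is none. Call $\ell\in\{0,\dots,L-1\}$ \emph{regular} if it differs from every $p(u,w)$. At least $L-K^2$ values are regular.

Fix a regular $\ell$ and put $\cC_w=\{u:p(u,w)>\ell\}$. These sets are nested, and $w\in\cC_w$. They are therefore the initial segments of an ordered partition $\sigma_\ell$ of $[K]$. We establish two properties of this partition.

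First, let $(u,v)$ be an edge from a later block to an earlier one. Then $v\in\cC_w$ and $u\notin\cC_w$ for some $w$. By regularity $p(u,w)<\ell$, so $(v,\ell+1)\preceq(w,L)\prec(u,\ell)$. Thus the $\ell$th copy of this edge is backward for $\pi$.

Second, $F_\pi(PW)\le F_{\sigma_\ell}$. To see this, write $S=PW$ and $\sigma_\ell=(\cS_1,\dots,\cS_m)$, and put
\[
V(z\mid x)=\prod_gS\big(z_{\cS_g}\mid x_{\cS_g},x_{\cS_{<g}},z_{\cS_{<g}}\big).
\]
Applying \eqref{eq:Fvar} to the blocks gives $F_{\sigma_\ell}=\E_S\log(W/V)$. The marginal of $V$ on $z_{\cC_w}$ depends only on $x_{\cC_w}$. Every $u$ with $(u,L)\preceq(w,L)$ lies in $\cC_w$, and every $u\in\cC_w$ has $(u,0)\preceq(w,L)$. So $V$ is $\pi$-causal, and \eqref{eq:Fvar} gives the claim.

Combining the two properties,
\begin{align}
R(\pi)\ge\frac1{L-K^2}\sum_{\ell\text{ regular}}R(\sigma_\ell)\ge\frac1{L-K^2}\sum_{\ell\text{ regular}}F_{\sigma_\ell}\ge F_\pi(PW).
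\end{align}
The total rate on edge $e$ is $R_eL/(L-K^2)$, which tends to $R_e$ as $L\to\infty$. \qed

\section{Proof of Corollary \ref{cor:examples}}\label{app:examples}
(a) Let $H_b$ be the binary entropy function. For $|\cS|=c$, the right side of \eqref{eq:BT} is $2^{c-K}H_b(2^{-c})$. For $c=1$ this equals $2^{1-K}$. For $c\ge2$, the bound $H_b(t)\le t(\log(1/t)+2)$ shows that it is at most $2^{-K}(c+2)\le c\,2^{1-K}$. The constraints with $c=1$ therefore imply the others.

Without NS assistance, the rates $R_k=1$ clearly suffice. For the lower bound we use the information causality theorem \cite{IC}, which states the following. Suppose a sender holds independent uniform bits $A_1,\dots,A_n$ and sends $m$ classical bits to a receiver, with whom she shares an arbitrary quantum state. If $\hat A_i$ is the receiver's output when asked for bit $i$, then $\sum_iI(A_i;\hat A_i)\le m$.

Take encoder $k$ as the sender, and merge all other nodes into the receiver. When asked for bit $i$, the receiver sets the $i$th letter of each other source to $1$ and draws their remaining letters uniformly. It runs the code and outputs the $i$th decoded letter. If the code has distortion $D\le2^{-K}$, the error probability averaged over $i$ is at most $2^{K-1}D$. Fano's inequality and concavity give
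\[
\lceil\log M_k\rceil\ge n\big(1-H_b(2^{K-1}D)\big).
\]
Letting $n\to\infty$ and $D\to0$ yields $R_k\ge1$.

(b) In \eqref{eq:lossless}, a decoder that follows the encoder contributes $0$, and any other decoder contributes at most $1$. So rate $L$ suffices. Rate $m$ suffices by sending all the bits.

For the lower bound, place the decoders $1,\dots,L$ in this order before the encoder, and take $\cT=\cD$. Under $Q$, let the index of decoder $\ell$ be $Y+\ell$ modulo $m$, where $Y$ is uniform and independent of the bits. Then $Q\in\Gamma_\cD$. The first $\min\{L,m\}$ decoders request distinct bits, so each contributes $1$ to \eqref{eq:lossless}. \qed

\end{document}
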